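\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Known}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\begin{document}

\title{Infinite class field towers of cyclotomic function fields and number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When $q-1$ is composite, we show that all but finitely many cyclotomic function fields over $\F_q$ have an infinite class field tower, and that for $q\geq 11$ the only exceptions are rational function fields. We also show that $\Q(\zeta_{16p})$ has an infinite class field tower for every prime $p>800000$.
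\end{abstract}

\maketitle

The class field tower of a number field is obtained by taking Hilbert class fields repeatedly, and Golod and Shafarevich showed that it need not stop. Which cyclotomic fields have an infinite tower? Genus theory settles the conductors with many prime factors, and so almost all conductors; see Shparlinski \cite{Shparlinski} for more precise statements. Much less is known when few primes ramify. Schoof \cite{Schoof} found examples such as $\Q(\zeta_{877})$, and Joshi and McLeman \cite{JM} obtained infinitely many prime conductors under a conjecture of Hardy and Littlewood. It is not known whether the tower is infinite for all large conductors.

The same problem arises over $F=\F_q(t)$. For a monic polynomial $M\in\F_q[t]$, the cyclotomic function field $K_M$ is generated over $F$ by the $M$-torsion of the Carlitz module. Following Rosen \cite{Rosen1}, the Hilbert class field of a finite separable extension of $F$ is its maximal unramified abelian extension in which the places above $\infty$ split completely. Again genus theory applies when $M$ has many irreducible factors. For certain prime powers $M$, Hoelscher \cite{Hoelscher} studied extensions of $K_M$ having an infinite tower. Our main result concerns the fields $K_M$ themselves, with no condition on the factorization of $M$.

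\begin{Theorem}\label{th:ff}
Suppose that $q-1$ is a composite number. Then $K_M$ has an infinite class field tower for all but finitely many $M$. If moreover $q\geq 11$, the class field tower of $K_M$ is infinite if and only if $\deg M\geq 2$.
\end{Theorem}

In particular the problem is completely solved for every odd $q\geq 11$. Over $\Q$ we obtain a partial answer, in which one large prime factor takes the place of many prime factors.

\begin{Theorem}\label{th:nf}
Let $m$ be a multiple of $4$ having a prime factor $p>800000$. Suppose that $16\mid m$, or that the group of squares in $(\Z/m\Z)^\times$ is not cyclic. Then $\Q(\zeta_m)$ has an infinite class field tower.
\end{Theorem}

Two known techniques enter the proofs. The first, which goes back to Schmithals \cite{Schmithals} and Schoof \cite{Schoof}, is to multiply the number of ramified places by passing to an unramified abelian extension of a subfield. The second is to cut a Galois group with restricted ramification by local elements. It is due to Hajir, Maire and Ramakrishna \cite{HMR1}, who in \cite{HMR2} cut by local commutators and powers over a Hilbert class field. What makes these apply here is the choice of a subfield $k$ that carries only part of the ramification of the cyclotomic field $K$. The ramified places then have small order in a large class group of $k$, and they still ramify in $K/k$. We cut so that $K$ itself absorbs all the ramification that remains.

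We do not know what happens in general when $q=2$ or $q-1$ is prime, nor for the fields $\Q(\zeta_p)$; see Remark \ref{rem:limits}.

\section{The tools}

Throughout, $\ell$ is a prime number. For a pro-$\ell$ group $G$ we write $d(G)=\dim H^1(G,\F_\ell)$ and $r(G)=\dim H^2(G,\F_\ell)$. The infinite places of a function field are those above $\infty$.

We use the following observation without further comment. Suppose that an infinite extension of $K$ is a union of successive finite abelian extensions, is unramified, and is completely split at the infinite places. Then it lies in the class field tower of $K$, which is therefore infinite. By taking composita, every finite separable extension of $K$ also has an infinite tower.

\subsection{Generators and relations of $G_S$}

Let $H$ be a global field and $S$ a nonempty finite set of non-archimedean places of $H$. Let $G_S$ be the Galois group of the maximal pro-$\ell$ extension of $H$ unramified outside $S$. If $H$ is a number field and $w\in S$, put $\delta_w=1$ if $\mu_\ell\subset H_w$ and $\delta_w=0$ otherwise. Put $n_w=[H_w:\Q_\ell]$ if $w\mid\ell$ and $n_w=0$ otherwise.

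\begin{prop}\label{prop:GS}
The group $G_S$ is finitely presented in each of the following cases.
\begin{enumerate}
\item[(i)] $H$ is a function field containing $\F_q$, and $\ell\mid q-1$. Then
$$d(G_S)\geq |S|,\qquad r(G_S)-d(G_S)\leq -1.$$
\item[(ii)] $H$ is a totally imaginary number field of degree $2N$. Then
$$d(G_S)\geq \sum_{w\in S}(\delta_w+n_w)-N,\qquad r(G_S)-d(G_S)\leq N-1-\sum_{w\in S}n_w.$$
\end{enumerate}
\end{prop}

\begin{proof}
(i) The $S$-units modulo $\ell$th powers have dimension $|S|$, so the first bound follows from Kummer theory. Let $\mathcal G$ be the Galois group of the maximal separable extension of $H$ unramified outside $S$. The groups $H^i(\mathcal G,\F_\ell)$ are finite, and Tate's Euler characteristic formula \cite[Chapter I, Theorem 5.1]{Milne} reads
$$1-\dim H^1(\mathcal G,\F_\ell)+\dim H^2(\mathcal G,\F_\ell)=0.$$
Inflation from $G_S$ to $\mathcal G$ is bijective on $H^1$ and injective on $H^2$, which gives the second bound.

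(ii) Put $\delta=1$ if $\mu_\ell\subset H$ and $\delta=0$ otherwise. The formulas of Shafarevich and Koch (\cite[Chapter 11]{Koch}, \cite[Theorem 10.7.7]{NSW}) state that, for a certain integer $\beta\geq0$,
$$d(G_S)=\sum_{w\in S}(\delta_w+n_w)+1-\delta-N+\beta,\qquad r(G_S)\leq\sum_{w\in S}\delta_w-\delta+\beta.$$
Both bounds follow.
\end{proof}

\subsection{Cutting}

We need only the simplest form of the Golod--Shafarevich inequality; see \cite[Chapter 7]{Koch}.

\begin{Known}[Golod--Shafarevich, Gasch\"utz, Vinberg]
A nontrivial finite $\ell$-group $\Gamma$ satisfies $r(\Gamma)>d(\Gamma)^2/4$.
\end{Known}

\begin{lemm}\label{lem:cut}
Let $G$ be a finitely presented pro-$\ell$ group. Let $\Gamma$ be its quotient by the closed normal subgroup generated by $s$ elements, at most $u$ of which lie outside the Frattini subgroup of $G$. Suppose that for some $x\geq 2$,
$$d(G)-u\geq x\qquad\text{and}\qquad r(G)-d(G)+s\leq \frac{x^2}{4}-x.$$
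Then $\Gamma$ is infinite.
\end{lemm}

\begin{proof}
Passing to Frattini quotients gives $d(\Gamma)\geq d(G)-u\geq x$. Let $J$ be the kernel of $G\to\Gamma$. With coefficients in $\F_\ell$, the sequence
$$0\to H^1(\Gamma)\to H^1(G)\to H^1(J)^{\Gamma}\to H^2(\Gamma)\to H^2(G)$$
is exact, and $\dim H^1(J)^\Gamma\leq s$. Therefore
$$r(\Gamma)-d(\Gamma)\leq r(G)-d(G)+s\leq \frac{x^2}4-x\leq\frac{d(\Gamma)^2}4-d(\Gamma).$$
So $\Gamma$ is nontrivial and $r(\Gamma)\leq d(\Gamma)^2/4$.
\end{proof}

\subsection{Class numbers}

Let $k$ be a function field with full constant field $\F_q$, genus $g_k$ and class number $h_k=|\Pic^0(k)|$. For a nonempty finite set $\Sigma$ of places of $k$, let $h_\Sigma$ be the order of $\Pic(k)/\langle\Sigma\rangle$. By class field theory, $h_\Sigma$ is the degree of the maximal unramified abelian extension of $k$ in which the places of $\Sigma$ split completely.

The number $h_k$ is the value at $1$ of the $L$-polynomial of $k$. This polynomial has degree $2g_k$, and by Weil's theorem its reciprocal roots have absolute value $\sqrt q$. If $k/k_0$ is Galois and $k_0$ has constant field $\F_q$, then the $L$-polynomial of $k_0$ divides that of $k$. Hence
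\begin{equation}\label{eq:weil}
h_k/h_{k_0}\geq(\sqrt q-1)^{2(g_k-g_{k_0})}.
\end{equation}

\begin{lemm}\label{lem:class}
With $k/k_0$ as above, put $e=[k:k_0]$ and suppose that every place of $\Sigma$ is totally ramified over $k_0$. Then
$$h_\Sigma\geq e^{1-|\Sigma|}\,(\sqrt q-1)^{2(g_k-g_{k_0})}.$$
\end{lemm}

\begin{proof}
Let $C$ be the cokernel of the pullback map $\Pic(k_0)\to\Pic(k)$. Both degree maps are onto $\Z$ and pullback multiplies degrees by $e$, so $|C|\geq e\,h_k/h_{k_0}$. For $v\in\Sigma$ the divisor $ev$ is a pullback. Thus $\Sigma$ generates a subgroup of $C$ of order at most $e^{|\Sigma|}$. Now apply \eqref{eq:weil}.
\end{proof}

For number fields we use the following result instead.

\begin{Known}[Watkins \cite{Watkins}]
An imaginary quadratic field of class number at most $100$ has discriminant of absolute value at most $2383747$.
\end{Known}

\subsection{On the fields $K_M$}

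The facts in this paragraph are due to Carlitz and Hayes; see \cite[\S\S2--4]{Hayes} and \cite[Chapter 12]{Rosen2}. The field $K_M$ has constant field $\F_q$, it contains $K_{M'}$ when $M'\mid M$, and $\Gal(K_M/F)\simeq(\F_q[t]/M)^\times$. The decomposition and inertia groups of $\infty$ both equal $\F_q^\times$; we write $K_M^+$ for their fixed field. If $M=P^a$ with $P$ irreducible of degree $b$, then $P$ is the only finite place that ramifies. It is totally ramified, with different exponent $a[K_M:F]-q^{b(a-1)}$. If $\deg P=1$, then $K_P=F(\lambda)$ with $\lambda^{q-1}=-P$.

\begin{lemm}\label{lem:genus}
Let $M=P^a$ be as above, of degree $D=ab$. Let $n=[K_M^+:F]$ and let $g^+$ be the genus of $K_M^+$. Then $n\geq q^{D-1}$ and
$$2g^+-2+n+b\geq\Big(D-1-\frac1{q-1}\Big)n.$$
\end{lemm}

\begin{proof}
We have $n=q^{b(a-1)}(1+q+\dots+q^{b-1})$, so $n\geq q^{D-1}$ and $n\geq bq^{b(a-1)}$. Let $g$ be the genus of $K_M$. The Riemann--Hurwitz formulas for $K_M/F$ and $K_M/K_M^+$ are
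\begin{align*}
2g-2&=-2(q-1)n+D(q-1)n-bq^{b(a-1)}+(q-2)n,\\
2g-2&=(q-1)(2g^+-2)+(q-2)(n+b).
\end{align*}
Comparing them, we find
$$2g^+-2+n+b=(D-1)n-\frac{b\,(q^{b(a-1)}-1)}{q-1},$$
and the last fraction is at most $n/(q-1)$.
\end{proof}

\section{Proofs}

\subsection{Function fields}

\begin{prop}\label{prop:ff}
Let $\ell\mid q-1$. Let $k/F$ be finite separable with constant field $\F_q$, and let $K/k$ be finite abelian. Let $T$ be the set of infinite places of $k$, let $R$ be a nonempty finite set of other places, and put $\Sigma=R\cup T$. Assume that:
\begin{enumerate}
\item[(a)] for $v\in T$, the completion $K_v/k_v$ is totally ramified of degree $\ell$;
\item[(b)] for $v\in R$, the ramification index of $v$ in $K/k$ is divisible by $\ell$;
\item[(c)] $|R|^2h_\Sigma\geq 8(|R|+|T|)$.
\end{enumerate}
Then $K$ has an infinite class field tower.
\end{prop}

\begin{proof}
Let $H$ be the maximal unramified abelian extension of $k$ in which $\Sigma$ splits completely, and put $N=[H:k]=h_\Sigma$. Let $S$ be the set of the $(|R|+|T|)N$ places of $H$ above $\Sigma$. We work with the group $G_S$ of $H$.

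Let $w\in S$ lie above $v$, so that $H_w=k_v$. Let $G_w$ be the Galois group of the maximal pro-$\ell$ extension of $H_w$. This extension is tame. Hence $G_w$ is generated by a generator $\tau_w$ of its inertia subgroup together with any lift $\sigma_w$ of the Frobenius. If $v\in T$, then by (a) we can choose $\sigma_w$ to act trivially on $K_v$. The closed normal subgroup generated by $\sigma_w$ and $\tau_w^\ell$ then has index at most $\ell$ in $G_w$ and fixes $K_v$. Its fixed field is therefore exactly $K_v$.

Let $\Gamma=\Gal(\Omega/H)$ be the quotient of $G_S$ obtained by killing the images of
$$\tau_w^\ell\quad(w\in S)\qquad\text{and}\qquad\sigma_w\quad(w\text{ above }T).$$
These are $s=(|R|+2|T|)N$ elements, and at most $u=|T|N$ of them lie outside the Frattini subgroup. Put $x=|R|N$; by (c), $x\geq8$. Proposition \ref{prop:GS}(i) gives $d(G_S)-u\geq x$. By the same proposition and (c),
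$$r(G_S)-d(G_S)+s<(|R|+2|T|)N=2(|R|+|T|)N-x\leq\frac{x^2}4-x.$$
By Lemma \ref{lem:cut}, $\Omega/H$ is infinite.

It remains to examine $\Omega K/K$. It is unramified outside $\Sigma$, because $\Omega/k$ is. Above $v\in R$, the extension $\Omega/k$ is tame with ramification index dividing $\ell$, so $\Omega K/K$ is unramified there by (b) and Abhyankar's lemma. Above $v\in T$, every completion of $\Omega$ lies in $K_v$, so the infinite places of $K$ split completely in $\Omega K$. Since $H/k$ is abelian and $\Omega/H$ is pro-$\ell$, the infinite extension $\Omega K$ lies in the class field tower of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ff}]
Let $\ell$ be the smallest prime factor of $q-1$ and write $q-1=\ell e$. Since $q-1$ is composite, $e\geq 2$. If $e\leq4$, the minimality of $\ell$ gives $q-1\leq 9$. Thus $e\geq5$ when $q\geq11$.

\medskip
\noindent\emph{Prime powers.} Let $M=P^a$ and keep the notation of Lemma \ref{lem:genus}. Put $K=K_M$, and let $k$ be the extension of $K_M^+$ of degree $e$ inside $K$. The set $T$ has $n$ elements. Let $R$ consist of the single place of $k$ above $P$. In $K/K_M^+$ the places above $P$ and $\infty$ are totally ramified and all other places are unramified. So (a) and (b) hold, and by Riemann--Hurwitz
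$$2(g_k-g^+)=(e-1)(2g^+-2+n+b).$$
Lemmas \ref{lem:class} and \ref{lem:genus} now give
$$h_\Sigma\geq\Big(\frac{c^{\,e-1}}{e}\Big)^{n},\qquad\text{where } c=(\sqrt q-1)^{D-1-1/(q-1)}.$$
Condition (c) asks for $h_\Sigma\geq8(n+1)$.

If $q\geq11$ and $D\geq2$, then $c\geq(\sqrt{11}-1)^{9/10}>2$, $e\geq5$ and $n\geq11$. Hence $h_\Sigma\geq3^n\geq8(n+1)$. If $q\in\{5,7,9\}$ and $D\geq5$, then $c\geq(\sqrt5-1)^{15/4}>2.2$ and $n\geq625$. As $e\leq2^{e-1}$, we get $h_\Sigma\geq1.1^n\geq8(n+1)$. In both cases the tower of $K_M$ is infinite.

Only finitely many polynomials have all their prime power divisors of degree at most $4$. This proves the first assertion.

\medskip
\noindent\emph{Two linear factors.} Let $q\geq11$ and $M=P_1P_2$, with $P_1\neq P_2$ of degree $1$. Then $K=K_M$ is $F(\lambda_1,\lambda_2)$ with $\lambda_i^{q-1}=-P_i$. Each of $P_1$, $P_2$, $\infty$ has ramification index $q-1$ in $K$. Put $y=(\lambda_1/\lambda_2^2)^\ell$ and $k=F(y)$, so that
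$$y^e=-P_1/P_2^2.$$
The right side has valuations $1$, $-2$, $1$ at $P_1$, $P_2$, $\infty$. Hence $k/F$ is cyclic of degree $e$, it is totally ramified at $P_1$ and $\infty$, and $2g_k=e-\gcd(e,2)$. Let $v_1$ and $v_\infty$ be the places of $k$ above $P_1$ and $\infty$. They have degree one, $T=\{v_\infty\}$, and (a) holds. By \eqref{eq:weil} with $k_0=F$, we have $h_k\geq(\sqrt q-1)^{2g_k}$.

Suppose first that $e$ is odd. Then $P_2$ is also totally ramified in $k$; call $v_2$ the place above it. The set $R=\{v_1,v_2\}$ satisfies (b). We have
$$\dv(y)=v_1+v_\infty-2v_2,\qquad\dv(P_2)=e(v_2-v_\infty).$$
So the classes of $v_1-v_\infty$ and $v_2-v_\infty$ generate a group of order at most $e$, and
$$h_\Sigma\geq\frac{(\sqrt q-1)^{e-1}}e\geq\frac{(\sqrt{11}-1)^4}5>5.$$
Thus $h_\Sigma\geq6$, which is (c).

Suppose next that $e$ is even, so $e\geq6$ and $q\geq13$. The set $R=\{v_1\}$ satisfies (b). Since $(y^{e/2}P_2)^2=-P_1$, the divisor $\frac e2(v_1-v_\infty)$ is principal. Therefore
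$$h_\Sigma\geq\frac{2(\sqrt q-1)^{e-2}}e\geq\frac{(\sqrt{13}-1)^4}3>15.$$
Thus $h_\Sigma\geq16$, which is again (c). In both cases the tower of $K_M$ is infinite.

\medskip
\noindent\emph{Conclusion.} A polynomial $M$ of degree at least $2$ is divisible by a prime power of degree at least $2$ or by two distinct monic linear polynomials. For $q\geq11$ the tower of $K_M$ is therefore infinite. If $\deg M\leq1$, then $K_M$ is a rational function field with a single infinite place, of degree one, and so it is its own Hilbert class field.
\end{proof}

\subsection{Number fields}

Here the ramification may be wild, and we must cut by commutators as well. The bound on the class number below does not depend on $\ell$.

\begin{prop}\label{prop:nf}
Let $k$ be an imaginary quadratic field of class number at least $96$, and let $K/k$ be finite abelian. Let $\Sigma$ be a set of one or two primes of $k$, ramified over $\Q$. Suppose given integers $a_v\geq1$ for $v\in\Sigma$, with $\sum_v a_v=2$, such that the inertia group $I_v$ of $v$ in $K/k$ has $\ell$-rank at least $a_v$. Then $K$ has an infinite class field tower.
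\end{prop}

\begin{proof}
Let $H$ be the maximal unramified abelian extension of $k$ in which $\Sigma$ splits completely. The class of each $v\in\Sigma$ has order at most $2$, so $N=[H:k]\geq96/4=24$. Let $S$ be the set of primes of $H$ above $\Sigma$. For $w\in S$ above $v$ put $a_w=a_v$. Then $H_w=k_v$ and $\sum_{w\in S}a_w=2N$.

Fix such a $w$ and write $a=a_w$. The compositum $K_vk_v^{\rm ur}$ of $K_v$ with the maximal unramified extension of $k_v$ is abelian over $k_v$, with group isomorphic to $\widehat\Z\times I_v$. It therefore contains a field $E_v$ with
$$\Gal(E_v/k_v)\simeq\Z_\ell\times(\Z/\ell\Z)^{a}.$$
By local class field theory, the Galois group $G_w$ of the maximal pro-$\ell$ extension of $H_w$ has generator rank $1+\delta_w+n_w$. We can choose a minimal system of generators
$$x_0,x_1,\dots,x_a,\ y_1,\dots,y_{u_w},\qquad u_w=\delta_w+n_w-a,$$
such that the $x_i$ map to the standard generators of $\Z_\ell\times(\Z/\ell\Z)^a$ and the $y_j$ act trivially on $E_v$. The kernel of $G_w\to\Gal(E_v/k_v)$ is then the closed normal subgroup generated by
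$$y_j\quad(1\leq j\leq u_w),\qquad[x_i,x_j]\quad(0\leq i<j\leq a),\qquad x_i^\ell\quad(1\leq i\leq a).$$
Since $a$ is $1$ or $2$, the number of these elements is
$$\delta_w+n_w+\binom{a+1}2\leq n_w+2a.$$

Let $\Gamma=\Gal(\Omega/H)$ be the quotient of $G_S$ obtained by killing the images of all these elements, for all $w\in S$. We have killed $s\leq\sum_w n_w+4N$ elements, and at most $u=\sum_wu_w$ of them lie outside the Frattini subgroup. Proposition \ref{prop:GS}(ii) gives
$$d(G_S)-u\geq\sum_{w\in S}a_w-N=N,\qquad r(G_S)-d(G_S)+s<5N\leq\frac{N^2}4-N,$$
the last inequality because $N\geq24$. By Lemma \ref{lem:cut}, $\Omega/H$ is infinite.

The extension $\Omega/k$ is unramified outside $\Sigma$. Above $v\in\Sigma$ its completions lie in $E_v\subset K_vk_v^{\rm ur}$. Hence $\Omega K/K$ is unramified everywhere, and as before it lies in the class field tower of $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nf}]
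If $16\mid m$, it is enough to treat $m=16p$. If $16\nmid m$, the group of squares in $(\Z/m\Z)^\times$ is a product of cyclic groups of orders $\phi(p_i^{b_i})/2$, where the $p_i^{b_i}$ are the odd prime powers exactly dividing $m$. Since this group is not cyclic, some prime $\ell$ divides two of these orders, say those attached to $p_1$ and $p_2$. In this case let $f$ be the product of the distinct primes among $p_1,p_2,p$; then $f\geq3p$.

We apply Proposition \ref{prop:nf} to $K=\Q(\zeta_m)$ with the following choices.
$$
\begin{array}{lllll}
\text{case}&k&\ell&\Sigma\text{ lies above}&a_v\\[2pt]\hline\\[-10pt]
m=16p,\ p\equiv3\bmod4\quad&\Q(\sqrt{-2p})\quad&2\quad&2&2\\
m=16p,\ p\equiv1\bmod4&\Q(\sqrt{-p})&2&2,\ p&1,\ 1\\
16\nmid m&\Q(\sqrt{-f})&\ell&p_1,\ p_2&1,\ 1
\end{array}
$$
In each row $k\subset K$, and the primes of $\Sigma$ are ramified in $k/\Q$. The discriminant of $k$ has absolute value at least $3p>2383747$, so its class number exceeds $100$ by Watkins' theorem.

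It remains to check the ranks of the groups $I_v$. Each is the kernel of the quadratic character of $k$ on the corresponding inertia group of $K/\Q$. In the first row $k$ has discriminant $8\cdot(-p)$, and this kernel is $\{\pm1,\pm7\}\subset(\Z/16\Z)^\times$, which is isomorphic to $(\Z/2\Z)^2$. In the second row the two kernels have orders $4$ and $(p-1)/2$, both even. In the third row they have orders $\phi(p_1^{b_1})/2$ and $\phi(p_2^{b_2})/2$, both divisible by $\ell$.
\end{proof}

\begin{rema}\label{rem:limits}
The hypothesis that $q-1$ is composite lets us share the ramification at infinity between the two steps of $K_M^+\subset k\subset K_M$. The lower step makes $h_\Sigma$ large, and the upper step absorbs the ramification of $\Omega$ at the infinite places. No such sharing is possible when $q=2$ or $q-1$ is prime, nor over $\Q$, where the inertia group at infinity has order $2$. This is why Proposition \ref{prop:nf} requires $\sum a_v=2$, while one finite place suffices in Proposition \ref{prop:ff}. For $K=\Q(\zeta_p)$ and $k=\Q(\sqrt{-p})$, with $p\equiv3\bmod 4$, one has at best $\sum a_v=1$, and our lower bound for $d(\Gamma)$ becomes $0$. We therefore do not recover unconditionally the result of \cite{JM} on prime conductors.
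\end{rema}

\end{document}
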